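\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{itemsep=0pt,label=(\arabic*),ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\PP}{\mathbb{P}}
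\newcommand*{\bs}{\mathbf{s}}
\newcommand*{\bc}{\mathbf{c}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\rA}{\mathsf{A}}
\newcommand*{\rD}{\mathsf{D}}
\newcommand*{\rE}{\mathsf{E}}

\title{Cluster modular groups and cluster complexes of rank two\\ via exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cluster modular groupoid of skew-symmetrizable exchange matrices of rank two and arbitrary size. Such a matrix defines a log Calabi--Yau surface with chains of $(-2)$-curves, together with a chamber of a hyperplane arrangement that comes from root lattices of type $\rD_4$. The cluster transformations are exactly the Cremona isometries that preserve the chamber. We also show that the cluster complex is contractible or homotopy equivalent to a sphere, and we decide which. For every quiver whose exchange matrix has rank two, including the quivers of the $q$-Painlev\'e equations, the relations among mutations are generated by squares and pentagons.
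\end{abstract}

\section{Introduction}

In Sakai's theory \cite{Sakai}, the $q$-Painlev\'e equations arise from Cremona isometries of rational surfaces that carry an anticanonical cycle. Bershtein, Gavrylenko, and Marshakov realized these isometries by quiver mutations \cite{BGM}. Mizuno explained the realization through the toric models of Gross, Hacking, and Keel \cite{GHK1}. He classified the seeds of $q$-Painlev\'e type up to mutation, and embedded their groups of Cremona isometries into the cluster modular groups of Fock and Goncharov \cite{FG,Miz1}.

The exchange matrices in this theory have rank two. Here and below, \emph{rank} means the rank of a matrix and not its size. For the matrices $(w_i\wedge w_j)$ defined by primitive vectors $w_i\in\ZZ^2$, the relation between mutations and isometries is now understood. Hacking and Keating proved that the toric models of a smooth log Calabi--Yau surface are connected by elementary transformations \cite[Proposition 3.27]{HK}, and Bousseau used this to compare Weyl groups \cite{Bou}. Recently, Mizuno identified cluster transformations with admissible isometries for all such collections of vectors, and so determined the cluster modular groups of $q$-Painlev\'e type \cite[Theorems A, B, and 4.3]{Miz2}. This description cannot hold for all matrices of rank two. Zhou found non-equivalent cluster atlases for the Markov quiver, and for other seeds obtained by folding \cite{Zh1,Zh2}.

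This paper gives the description that holds for all matrices of rank two, and it determines the relations among mutations. We encode a skew-symmetrizable matrix of rank two without zero rows by a seed $\bs$, which consists of primitive vectors with weights. The seed defines a surface $Y_{\bs}$, on which a vector of weight $d$ produces a chain of $d-1$ curves of self-intersection $-2$. Certain sublattices of type $\rD_4$ in $\Pic(Y_{\bs})$ define \emph{walls} in the real Picard group of the interior (Definition \ref{def:wall}), and $\bs$ singles out a chamber $C_{\bs}$. Table \ref{table} lists the resulting correspondences. We prove three theorems.

\begin{theorem}[See Theorem \ref{thm:groupoid}]\label{intro:1}
The cluster transformations $\bs\to\bs'$ correspond bijectively, and contravariantly, to the Cremona isometries $\Pic(Y_{\bs'})\to\Pic(Y_{\bs})$ that carry $C_{\bs'}$ to $C_{\bs}$. Thus $\bs$ and $\bs'$ are mutation equivalent if and only if such an isometry exists. The cluster modular group of $\bs$ is the opposite of the stabilizer of $C_{\bs}$ in the group of Cremona isometries.
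\end{theorem}

If all weights are $1$, there are no walls, and this is the result of \cite{HK,Miz2}. In general the chamber can be omitted neither from the description of the group nor from the classification (Examples \ref{ex:markov} and \ref{ex:inequivalent}).

\begin{theorem}[See Theorem \ref{thm:complex}]\label{intro:2}
The cluster complex of a seed $\bs$ with $n$ vectors is
\begin{enumerate}
\item homotopy equivalent to $S^{n-1}$, if $\bs$ is of finite type;
\item homotopy equivalent to $S^{n-3}$, if the boundary of $Y_{\bs}$ is not negative semi-definite, there are no walls, and the exchange matrix is not mutation equivalent to an acyclic one;
\item contractible in all other cases.
\end{enumerate}
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:relations}]\label{intro:3}
For every quiver whose exchange matrix has rank two and no zero rows, the fundamental group of the exchange graph is generated by squares and pentagons.
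\end{theorem}

In particular, all ten $q$-Painlev\'e quivers have contractible cluster complexes, and no relations beyond the standard ones of \cite{FG}. The conclusion of Theorem \ref{intro:3} is Condition 2.5 of King and Qiu \cite{KQ}. Neither hypothesis on the type of the matrix can be dropped. The conclusion fails for the twice-punctured torus \cite[Section 9]{FST}, whose matrix has rank four. Its analogue also fails for some skew-symmetrizable matrices of rank two (Example \ref{ex:loop}), and Theorem \ref{thm:relations} supplies the additional relations in that case.

\begin{table}[t]
\centering
\begin{tabular}{l|l}
cluster theory & surface geometry\\ \hline
vertex of the cluster complex & exceptional curve in the given chamber\\
cluster & toric model in the given chamber\\
mutation & exchange of the two ends of a singular fiber\\
index of weight $d$ & chain of $d-1$ internal $(-2)$-curves\\
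mutation equivalence class & surface with a chamber, up to isometry\\
cluster transformation & Cremona isometry preserving the chamber
\end{tabular}
\caption{Exchange matrices of rank two and log Calabi--Yau surfaces.}
\label{table}
\end{table}

\begin{remark}
Statements like Theorems \ref{intro:2} and \ref{intro:3} are known for triangulated surfaces \cite{FST} and for Dynkin and Euclidean quivers \cite{QT}. Blanc found a presentation, involving the pentagon relation, of a group of symplectic birational maps of the plane \cite{Blanc}. Our method is to cover the cone of big divisors by open sets indexed by exceptional curves. The use of cones of divisors to control birational maps and their relations comes from the Sarkisov program \cite{HM,LZ}. Lemma \ref{lem:DE} and the use of half-planes in Lemma \ref{lem:zero} go back to Mandel \cite{Man}. We do not treat frozen variables, and we do not give an algorithm that decides mutation equivalence.
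\end{remark}

Section \ref{sec:prelim} fixes our conventions for seeds. Section \ref{sec:curves} introduces the complex of exceptional curves. In Sections \ref{sec:big} and \ref{sec:homotopy} we compare it with the big cone and compute its homotopy type. In Section \ref{sec:walls} we show that walls are the only obstruction to connecting toric models by mutations. The main theorems are deduced in Sections \ref{sec:cremona} and \ref{sec:relations}. Appendix \ref{sec:examples} contains the examples.

\section{Preliminaries on cluster transformations}\label{sec:prelim}

\paragraph*{Seeds and mutations}
Let $\bar N\cong\ZZ^2$ be a lattice with a unimodular skew-symmetric form $\wedge$. We write $[a]_+=\max(a,0)$.

\begin{definition}
A \emph{seed} in $\bar N$ is a finite tuple $\bs=(w_i,\ell_i,m_i)_{i\in I}$, where the $w_i$ are primitive vectors spanning $\bar N_{\QQ}$, and the $\ell_i,m_i$ are positive integers. We call $(\ell_i,m_i)$ the \emph{label} of $i$ and $d_i=\ell_im_i$ its \emph{weight}. The \emph{exchange matrix} and the \emph{reduced exchange matrix} are
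\[
B(\bs)=(\ell_im_j\,w_i\wedge w_j)_{i,j},\qquad B^\circ(\bs)=(d_j\,w_i\wedge w_j)_{i,j}.
\]
\end{definition}

The primitive seeds of \cite{Miz1} are those with $\ell_i=m_i=1$. The \emph{mutation} $\mu_k$ keeps the labels and replaces the vectors by
\[
w_k'=-w_k,\qquad w_i'=w_i+[d_k\,w_i\wedge w_k]_+w_k\quad(i\ne k).
\]
It induces the usual mutation of both matrices. An \emph{isomorphism} of seeds consists of an isomorphism of abelian groups $\bar N\to\bar N'$ and a bijection $\pi:I\to I'$ that match vectors and labels. It multiplies $\wedge$ by a \emph{sign} $\varepsilon$, and it is determined by $\pi$.

\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item Every skew-symmetrizable integer matrix $B$ of rank two without zero rows is the exchange matrix of a canonical seed $\bs(B)$. This construction commutes with mutation. The isomorphisms $\bs(B)\to\bs(B')$ of sign $\varepsilon$ are the bijections $\pi$ with $b'_{\pi i,\pi j}=\varepsilon b_{ij}$.
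\item If $B(\bs)$ is skew-symmetric and one weight is $1$, then all weights are squares.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar N$ be the lattice generated by the rows of $B$, and write the $i$th row as $\ell_iw_i$ with $w_i$ primitive. The $j$th coordinate is a nonzero integral linear form on $\bar N$ that vanishes at $w_j$. So it equals $\pm m_j(\,\cdot\wedge w_j)$ with $m_j>0$. Since $b_{ij}b_{ji}\le0$, the signs for $i$ and $j$ agree whenever $w_i\wedge w_j\ne0$. Hence they all agree, and one choice of $\wedge$ makes them positive. The seeds obtained in this way are those for which the $\ell_iw_i$ generate $\bar N$. Mutation preserves this property, and (1) follows.

In (2), the ratio $m_i/\ell_i$ is the same for any two non-parallel vectors, so it is constant. It equals $1$ if some weight is $1$.
\end{proof}

\paragraph*{Cluster modular groupoid}
A \emph{cluster transformation} $\bs\to\bs'$ is a composition of mutations and isomorphisms. It defines a birational map $(\CC^\times)^I\dashrightarrow(\CC^\times)^{I'}$. An isomorphism acts by $X'_{\pi i}=X_i^{\varepsilon}$, and $\mu_k$ acts by
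\begin{equation}\label{eq:X}
X_k'=X_k^{-1},\qquad X_i'=X_iX_k^{[b_{ik}]_+}(1+X_k)^{-b_{ik}}\quad(i\neq k),
\end{equation}
where $(b_{ij})=B(\bs)$. We identify cluster transformations that have the same source, target, and birational map. They form the \emph{cluster modular groupoid}. Its automorphism group at $\bs$ is the \emph{cluster modular group} $\Gamma_{\bs}$. Two seeds are \emph{mutation equivalent} if they are isomorphic in this groupoid. As in \cite{Miz1}, we allow both signs.

The vertices of the \emph{exchange graph} are the unordered tuples $\{X_i'\}$ obtained from $\{X_i\}$ by mutations, and its edges are the mutations. The seed is of \emph{finite type} if this graph is finite. The \emph{cluster complex} is obtained by taking one simplex with $|I|$ vertices for each vertex of the exchange graph, and gluing facets along its edges.

We use Nakanishi's synchronicity theorem \cite{Nak}. For a skew-symmetrizable matrix, it says that a sequence of mutations permutes the initial variables $X_i$ if and only if its $C$-matrix is the corresponding permutation matrix.

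\begin{lemma}\label{lem:reduced}
The cluster modular groupoid, the exchange graph, and the cluster complex do not change if $B^\circ(\bs)$ is used in \eqref{eq:X} instead of $B(\bs)$.
\end{lemma}
\begin{proof}
For either matrix there is a nonzero log-canonical Poisson bracket, which a cluster transformation multiplies by the product of its signs. So transformations with the same birational map have the same sign, and it suffices to compare the sequences of mutations that permute the variables. We have $B^\circ=L^{-1}BL$ with $L=\operatorname{diag}(\ell_i)$, so the $C$-matrices of the two patterns are conjugate by $L$. If one is a permutation matrix, then the integrality of the other forces the permutation to preserve the $\ell_i$, and the two are equal. Now apply the synchronicity theorem.
\end{proof}

\section{Cluster transformations via exceptional curves}

\subsection{Exceptional curves and toric models}\label{sec:curves}

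\begin{definition}
A \emph{pair} $(Y,D)$ is a smooth rational projective surface $Y$ over $\CC$ with an anticanonical cycle $D$ of at least three smooth rational curves, subject to two conditions.
\begin{enumerate}
\item The complete curves in $Y\setminus D$ are $(-2)$-curves forming disjoint chains. We call them \emph{internal curves}.
\item The internal curves span a primitive sublattice $R$ of $\Pic(Y)$.
\end{enumerate}
\end{definition}

By adjunction, a curve $\xi$ that is neither internal nor contained in $D$ satisfies $D\cdot\xi>0$ and $\xi^2\ge-1$. If $\xi^2<0$, it is a $(-1)$-curve with $D\cdot\xi=1$.

A \emph{toric blowup} is a sequence of blowups at nodes of $D$, where $D$ is replaced by its reduced inverse image. We pass to toric blowups freely and identify classes with their pullbacks. The lattice $D^\perp$ of classes orthogonal to all components of $D$ does not change. Let $V$ be the union, over all toric blowups, of the spaces $R^\perp\subset\Pic(Y)_{\RR}$, with the direct limit topology. Every compact subset of $V$ lies in one of these spaces. Let $V_D\subset V$ be the span of the boundary components, and let
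\[
r:V\to W\coloneqq V/V_D
\]
be the projection. The space $W$ is dual to $(D^\perp/R)_{\RR}$. Put
\[
n=n(Y)\coloneqq\rank\Pic(Y)-\rank R-\#\{\text{components of }D\}+2.
\]
A linear relation among the components of $D$ is determined by two consecutive coefficients. Hence $n\ge\dim W\geq 0$, and $n=\dim W+2$ if the components are independent.

\begin{definition}
A $(-1)$-curve $E\not\subset D$ on some toric blowup is \emph{exceptional} if $E$ and the chains of internal curves that it meets form a negative definite configuration. We call this configuration the \emph{tail} of $E$. Let $\Delta=\Delta(Y)$ be the simplicial complex whose simplices are the finite sets of exceptional curves with disjoint tails.
\end{definition}

Contracting $E$ shows that it meets at most one chain, and only once and at an end. So the tail is a chain of $d\geq1$ curves, which arises by blowing up a smooth point of the boundary $d$ times along the boundary. We call $d$ the \emph{weight} of $E$. If $e_1,\dots,e_d$ are the total transforms of the exceptional curves of these blowups, then
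\[
\hat E\coloneqq(e_1+\dots+e_d)/d\in V,\qquad \hat E\cdot E=-1/d .
\]
A \emph{divisor with support} $\sigma\in\Delta$ means a sum $\sum_{E\in\sigma}a_E\hat E$ with all $a_E>0$. The points of $\Delta$ are the nonzero divisors of this form, up to scaling.

\begin{lemma}\label{lem:negdef}
Let $Z$ be an effective real divisor with class in $V$. Suppose that its components outside $D$ form a negative definite configuration. Then $Z$ is the sum of a divisor on $D$ and a divisor with support $\sigma$, for some possibly empty simplex $\sigma$.
\end{lemma}
\begin{proof}
Let $Z'$ be a connected part of the portion of $Z$ outside $D$. Its components are internal curves and $(-1)$-curves, and $Z'$ is orthogonal to $R$. So it contains every internal curve that it meets. It contains a $(-1)$-curve, since otherwise $Z'^2=0$. It contains only one, because two $(-1)$-curves joined by a chain of $(-2)$-curves do not form a negative definite configuration. Thus the support of $Z'$ is the tail of an exceptional curve $E$. Orthogonality to $R$ makes $Z'$ a multiple of $\hat E$.
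\end{proof}

For $\sigma\in\Delta$, let $(Y_\sigma,D_\sigma)$ be obtained by contracting the tails of $\sigma$.

\begin{lemma}\label{lem:link}
$(Y_\sigma,D_\sigma)$ is a pair with $n(Y_\sigma)=n-|\sigma|$, and $\Delta(Y_\sigma)$ is the link of $\sigma$.
\end{lemma}
\begin{proof}
The internal curves of $Y_\sigma$ are those that were not contracted. They span $R\cap\Pic(Y_\sigma)$, which is primitive. The formula for $n$ is immediate. Suppose that an exceptional curve of $Y_\sigma$ passes through the image of a tail. Its proper transform then misses $D$, so it is internal. It also meets the tail, so it belongs to the tail, which is absurd. Hence the exceptional curves of $Y_\sigma$ are those of $Y$ whose tails miss the tails of $\sigma$.
\end{proof}

We call $\sigma=\{E_i\}_{i\in I}$ a \emph{toric model} if $Y_\sigma$ is toric with toric boundary $D_\sigma$. Then $|\sigma|=n$. Let $\bar N$ be the cocharacter lattice, and choose the sign of $\wedge$. Write $D_u$ for the boundary component of a primitive vector $u$. We identify the torus with $\Spec\CC[\bar N]$ so that $\ord_{D_u}z^\nu=\nu\wedge u$. The curve $E_i$, of weight $d_i$, lies over a point $p_i\in D_{w_i}$. Let $X_i$ be the scalar multiple of $z^{w_i}$ with $X_i(p_i)=-1$. We have
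\begin{equation}\label{eq:div}
\divi z^\nu=\sum_u(\nu\wedge u)D_u+\sum_i(\nu\wedge w_i)\,d_i\hat E_i .
\end{equation}
For $\nu\in\bar N_{\RR}$, these are all the relations among the classes $D_u$ and $\hat E_i$. In particular, the boundary components are independent if and only if the $w_i$ span $\bar N_{\QQ}$.

Conversely, let $\bs$ be a seed. Choose numbers $t_i\in\CC$ that are algebraically independent over $\QQ$, and put $X_i=t_iz^{w_i}$. Take a smooth complete fan containing the rays of the $w_i$. For each $i$, blow up the point $X_i=-1$ of $D_{w_i}$ a total of $d_i$ times along the boundary, as in \cite[Section 5]{GHK1}. Call the result $(Y_{\bs},D)$.

\begin{proposition}
$(Y_{\bs},D)$ is a pair, and the last curves $E_i$ of the blowups form a toric model $\sigma_{\bs}$.
\end{proposition}
\begin{proof}
The classes $e_{i,k}-e_{i,k+1}$ span a primitive sublattice. It remains to exclude other complete curves in $Y_{\bs}\setminus D$. Such a curve would be the closure of the zero set of a Laurent polynomial, and it would meet the toric boundary only at the points $p_i$. Up to monomials, the edge polynomials would then be $\prod_{w_i=u}(1+X_i)^{a_i}$, with $a_i\ge0$ not all zero. Multiply the ratios of consecutive vertex coefficients around the Newton polygon. This gives $\prod_it_i^{a_i}=1$, a contradiction.
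\end{proof}

A \emph{conic bundle} is a morphism $f:Y\to\PP^1$ with general fiber $\PP^1$. We only consider those whose fiber class $F$ lies in $V$. A fiber is \emph{nodal} if it contains a node of $D$. Nodal fibers exist. After a toric blowup, each of them contains a component of $D$, so Lemma \ref{lem:negdef} applies to it.

\begin{lemma}\label{lem:sections}
Suppose that $D$ contains two sections of a conic bundle $f$. Then there are exactly two nodal fibers. Every other reducible fiber is a chain with two exceptional curves at its ends and internal curves in between. The exceptional curves in the nodal fibers, together with one end of each other reducible fiber, form a toric model. In this model $f$ is a character, with its zero and pole at the nodal fibers.
\end{lemma}
\begin{proof}
Since $D\cdot F=2$, the remaining components of $D$ are vertical. After a toric blowup they form two nonempty chains. These lie in different fibers, because a section meets each fiber once.

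In any other reducible fiber, the sections meet two distinct $(-1)$-curves of multiplicity one, and all other components are internal. Start at one of these $(-1)$-curves. The equations $F\cdot\xi=0$ for its successive neighbors $\xi$ show that the fiber is a reduced chain ending at the other one.

Now contract the tails of the chosen curves. The boundary then consists of two sections and two whole fibers, and all other fibers are irreducible. So we have a toric blowup of a Hirzebruch surface whose boundary is two disjoint sections and two fibers. This pair is toric.
\end{proof}

\begin{corollary}\label{cor:parallel}
If $Y$ has a toric model with $w_i=\pm w$ for all $i$, then $\Delta$ is the join of $n$ two-point sets, and all its maximal simplices are toric models.
\end{corollary}
\begin{proof}
The character $z^w$ defines a conic bundle as in Lemma \ref{lem:sections}, with both nodal fibers in $D$. For any exceptional curve $E$, it restricts to a unit on $E\setminus D\cong\mathbb A^1$. So $E$ is vertical, and the lemma gives the result.
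\end{proof}

The next lemma is the interpretation of mutation from \cite{GHK1}.

\begin{lemma}\label{lem:mutation}
Let $\sigma$ be a toric model and $E_k\in\sigma$. Then $\sigma\setminus\{E_k\}$ lies in exactly one other toric model. The vectors of that model are given by $\mu_k$. Its functions $X_i'$ are given by \eqref{eq:X} with $b_{ik}=d_k\,w_i\wedge w_k$. The new curve $E_k'$ meets $D_{-w_k}$ and the same internal chain as $E_k$.
\end{lemma}
\begin{proof}
Apply Corollary \ref{cor:parallel} to $Y_{\sigma\setminus\{E_k\}}$. The curve $E_k'$ is the other end of the fiber $X_k=-1$, which equals $\hat E_k+\hat E_k'$. Put
\[
z'^{\,\nu}=z^\nu(1+X_k)^{-d_k\,\nu\wedge w_k}.
\]
By \eqref{eq:div}, the divisor of $z'^{\,\nu}$ outside the boundary is $(\nu\wedge(-w_k))\,d_k\hat E_k'$. So these are the characters of the new torus. The order of $z'^{\,\nu}$ along $D_u$ is $\nu\wedge(u+[d_k\,u\wedge w_k]_+w_k)$, which gives the new vectors. The functions in \eqref{eq:X} are scalar multiples of the $z'^{\,w_i'}$. They have the required normalization, because $X_k^{[b_{ik}]_+}(1+X_k)^{-b_{ik}}$ equals $1$ on $D_{w_i}$.
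\end{proof}

\begin{definition}
A pair is \emph{positive} if $V_D$ contains a big class. Equivalently, $D$ is big, or the intersection matrix of $D$ is not negative semi-definite. A pair is \emph{acyclic} if, after a toric blowup, $D$ contains a whole fiber and two sections of a conic bundle.
\end{definition}

Acyclic pairs are positive. By Lemma \ref{lem:sections} and \eqref{eq:div}, a pair is acyclic if and only if it has a toric model whose vectors lie in a closed half-plane. This in turn holds if and only if the matrix $(w_i\wedge w_j)$ of that model is acyclic: order the vectors by angle.

The following is part of Mandel's classification \cite[Section 4]{Man}. We include a proof for our setting.

\begin{lemma}\label{lem:DE}
If a pair is positive and not acyclic, then $D^\perp$ is a root lattice of type $\rD_k$ with $k\ge4$, or of type $\rE_6$, $\rE_7$, or $\rE_8$.
\end{lemma}
\begin{proof}
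Contract $(-1)$-curves in $D$ until $D$ is irreducible or contains none. For the moment we allow cycles of length one or two.

Suppose that $D$ is irreducible. Then $D^2>0$. If $D^2\le3$, then $D^\perp=K_Y^\perp$ has type $\rE_{9-D^2}$. Otherwise blow up the node, which produces a component of nonnegative square. If $D$ is reducible, such a component exists by positivity.

A component of square zero in a cycle of length at least three is a fiber, and its neighbors are sections. A component of positive square can be brought into this position by blowing up nodes. Since the pair is not acyclic, we are left with $D=F+D_2$, where $F^2=0$ and $D_2^2\le0$. Then $Y$ is a Hirzebruch surface blown up $k=8-K_Y^2=4-D_2^2\geq 4$ times, with exceptional classes $e_1,\dots,e_k$. The lattice $D^\perp$ consists of the classes $aF+\sum a_ie_i$ with $2a+\sum a_i=0$, so it has type $\rD_k$.
\end{proof}

\subsection{Big classes and simplices}\label{sec:big}

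Recall the Zariski decomposition of a pseudo-effective real class $L$. There is a unique expression $L=P+N$, where $P$ is nef, $N$ is an effective real divisor with negative definite support, and $P$ is orthogonal to the components of $N$. It commutes with pullback, and $L$ is big if and only if $P^2>0$. If $L\in V$, then $P,N\in V$, because an internal curve is either a component of $N$ or meets both $P$ and $N$ nonnegatively.

Let $\cB\subset V$ be the open convex cone of big classes. Let $A$ be the pullback of $D$ from one fixed surface. On every toric blowup of that surface, $A$ is effective with support $D$. For $H\in\cB$, put
\[
\tau(H)=\max\{t\mid H-tA\text{ is pseudo-effective}\},\qquad L(H)=H-\tau(H)A.
\]
The function $\tau$ is positive and concave, hence continuous. The class $L(H)$ is not big. Write $L(H)=P+N$ for its Zariski decomposition.

\begin{lemma}
If $P\ne0$, then $P$ is a positive multiple of the fiber class $F$ of a conic bundle.
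\end{lemma}
\begin{proof}
We have $0=P^2=P\cdot H-\tau(H)P\cdot A$, and $P\cdot H>0$ because $H$ is big. So $P\cdot K_Y<0$. Decompose $P$ by the cone theorem. Some $K_Y$-negative extremal curve $\xi$ occurs, and $P\cdot\xi=0$ because $P$ is nef and $P^2=0$. If $\xi$ is a fiber of a ruling, then $P$ is proportional to $\xi$ by the Hodge index theorem. Otherwise $\xi$ is a $(-1)$-curve. In that case we contract it and use induction on the Picard number.
\end{proof}

Let $\sigma(H)$ consist of the exceptional curves in $N$ and, if $P\ne0$, those in the nodal fibers of $F$. In the latter case $N$ is vertical. So $\sigma(H)$ is a possibly empty simplex by Lemma \ref{lem:negdef}.

\begin{lemma}\label{lem:sigma}
Let $H\in\cB$, and let $x$ be a divisor with support $\sigma\in\Delta$.
\begin{enumerate}
\item $r(H)$ is the image of a divisor with support $\sigma(H)$.
\item $\sigma(H')\supset\sigma(H)$ for all $H'$ near $H$.
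\item If $\sigma\subset\sigma(H)$, then $\sigma\subset\sigma(H+sx)$ for all $s\ge0$.
\item The set $Q_\sigma=\{H'\in\cB\mid L(H')\cdot E<0\text{ for all }E\in\sigma\}$ is convex, and $\sigma\subset\sigma(H')$ on it. Moreover, $H+sx\in Q_\sigma$ for large $s$, uniformly for $H$ in a compact set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $r(H)=r(P+N)$. Represent $F$ by the average of the nodal fibers and apply Lemma \ref{lem:negdef}.

(2) We may work on one sufficiently high toric blowup. Suppose first that $E$ is a component of $N$. Let $E^*$ be the divisor on the support of $N$ that has intersection number $-1$ with $E$ and $0$ with the other components. It is effective by negative definiteness. For any Zariski decomposition $L'=P'+N'$, the coefficient of $E$ in $N'$ is at least $-L'\cdot E^*$, with equality for $L'=L(H)$. So this coefficient stays positive near $H$.

Suppose next that $P\neq 0$. The vertical curves generate a polyhedral cone of full dimension in $F^\perp$. Both $F$ and $L(H)=P+N$ lie in its interior. For $H'$ near $H$, put $\tau'=(H'\cdot F)/(A\cdot F)$. Then $H'-\tau'A$ also lies in this interior. It follows that $\tau'=\tau(H')$, and that the nef part of $L(H')$ is again a positive multiple of $F$.

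(3) If $P=0$, then $N+sx$ has the same support as $N$. If $(N+sx)-\epsilon A$ were pseudo-effective for some $\epsilon>0$, then $N-\epsilon'A$ would be so for some $\epsilon'>0$. This is impossible. Hence $L(H+sx)=N+sx$, and this is its own negative part.

If $P\ne0$, then $L(H)+sx$ is effective and vertical. Since $F\cdot A>0$, it equals $L(H+sx)$. Its Zariski decomposition is found by removing the largest possible multiple of each fiber. So the nef part is still a positive multiple of $F$. In the fibers that are not nodal, the support of the negative part is unchanged.

(4) The inequality reads $H'\cdot E<\tau(H')\,A\cdot E$, where $A\cdot E>0$ and $\tau$ is concave. It forces $E$ into the negative part. It holds as soon as $H'\cdot E\le0$, and $x\cdot E<0$.
\end{proof}

\begin{proposition}\label{prop:pure}
Every simplex of $\Delta$ is contained in a toric model.
\end{proposition}
\begin{proof}
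By Lemma \ref{lem:link}, it suffices to prove that a pair with no exceptional curves is toric. For such a pair, Lemma \ref{lem:sigma}(1) gives $r(\cB)=0$. Thus $W=0$, and the pair is positive. Since $R$ is primitive, $D^\perp=R$, which is a sum of root lattices of type $\rA$. By Lemma \ref{lem:DE}, the pair is acyclic. So it has a toric model, which must be empty.
\end{proof}

For a convex cone $C\subset W$, not necessarily closed or containing $0$, put
\[
\Omega_C=\{H\in\cB\mid r(H)\in C,\ \sigma(H)\ne\emptyset\}.
\]

\begin{proposition}\label{prop:nerve}
Suppose that $C$ meets $r(\cB)$. Let $\cP$ be a set of nonempty simplices that contains $\sigma(H)$ for every $H\in\Omega_C$. Suppose that every $\sigma\in\cP$ is the support of a divisor $x$ with $C+\RR_{\ge0}\,r(x)\subset C$. Then $\Omega_C$ is weakly homotopy equivalent to the order complex of $\cP$.
\end{proposition}
\begin{proof}
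Give $\cP$ the topology whose open sets are the subsets closed upward under inclusion. We use two results of McCord \cite[Theorems 2 and 6]{McC}. The space $\cP$ is weakly equivalent to its order complex. A continuous map to $\cP$ is a weak equivalence if the preimage of each set $\{\sigma'\mid\sigma'\supset\sigma\}$ is weakly contractible.

The map $H\mapsto\sigma(H)$ is continuous by Lemma \ref{lem:sigma}(2). By (4), the preimage in question contains the nonempty convex set $Q_\sigma\cap r^{-1}(C)$. By (3) and (4), the homotopy $H\mapsto H+sx$ stays in the preimage and moves any compact subset into this convex set.
\end{proof}

\subsection{The homotopy type of the complex of exceptional curves}\label{sec:homotopy}

Let $\Delta_0\subset\Delta$ be the set of points $x$ with $r(x)=0$.

\begin{lemma}\label{lem:zero}
Suppose that the boundary components are linearly independent. If the pair is not acyclic, then $\Delta_0$ is empty. If it is acyclic, then $\Delta_0$ is a circle or an open interval.
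\end{lemma}
\begin{proof}
By \eqref{eq:div}, the points of $\Delta_0$ in a toric model correspond to the rays of vectors $\nu\ne0$ with $\nu\wedge w_i\ge0$ for all $i$. With Proposition \ref{prop:pure}, this proves the first assertion. Assume now that the pair is acyclic.

We use the tropicalization of $(Y,D)$ from \cite{GHK2}. It is glued from the cones spanned by consecutive vectors $u_j,u_{j+1}$, indexed by the components $D_j$ of $D$. Away from the origin it has the linear structure in which $u_{j-1}+u_{j+1}=-D_j^2\,u_j$. A toric model identifies it with $\bar N_{\RR}$, and the identification is linear on each open sector that contains no $w_i$.

Let $S$ be its circle of rays. Let $\tilde S$ be the universal cover of $S$, with positive deck transformation $\kappa$. As $S$ contains a half-plane, the developing map identifies $\tilde S$ with the universal cover of $\RR\PP^1$. Let $\theta$ be the positive half turn, and put
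\[
\gamma=\theta^{-1}\kappa,\qquad J=\{y\in\tilde S\mid\gamma y>y\}.
\]
The map $\gamma$ is a lift of an element of $\mathrm{PSL}_2(\RR)$, and it commutes with $\theta$ and $\kappa$. If $J\ne\tilde S$ and $J\neq\emptyset$, this element is hyperbolic or parabolic, and $\theta$ permutes the components of $J$ simply transitively. Since $\gamma$ preserves each component, $\kappa$ does the same as $\theta$. So $J/\kappa$, if nonempty, is a circle or an open interval. We construct a homeomorphism $\Delta_0\to J/\kappa$.

A point $x\in\Delta_0$ given by $\nu$ has the \emph{polar sector} $\{u\mid\nu\wedge u<0\}$. It does not depend on the toric model, because $x$ is equivalent to $-\sum(\nu\wedge u)D_u$ and the $D_u$ are independent. It is a half-plane containing no $w_i$. So it is the arc $(\gamma y,\kappa y)$ for a unique $y=y(x)\in J/\kappa$. Within a toric model, $x\mapsto y(x)$ is a homeomorphism onto the set of those $y$ for which $[y,\gamma y]$ contains all the $w_i$ modulo $\kappa$.

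\emph{The map is injective.} Suppose that $\nu$ is integral and primitive. Then $z^\nu$ is a conic bundle whose polar fiber consists of the boundary components in the polar sector. So $y(x)$ determines the conic bundle. It also determines $x$, which is the part of the other nodal fiber outside $D$. An irrational point lies in the interior of an interval of $\Delta_0$ within one toric model. So injectivity at irrational points follows by density.

\emph{The map is surjective.} Take a toric model whose vectors lie in a half-plane. Lift their rays to $v_1\le\dots\le v_n\le\gamma v_1$. The vectors span, so $v_1<v_n$, and therefore $v_1\in J$. Extend the list to a nondecreasing sequence by $v_{j+n}=\gamma v_j$ for $j\in\ZZ$.

Suppose that a toric model has the rays $v_{k+1},\dots,v_{k+n}$. The half-plane $(\gamma v_{k+1},\kappa v_{k+1})$ contains none of them, so in this model $\gamma v_{k+1}$ is the ray opposite to $v_{k+1}$. By Lemma \ref{lem:mutation}, mutation at $v_{k+1}$ replaces it by $v_{k+n+1}$. In the same way, the half-plane $(v_{k+n},\kappa v_k)$ shows that mutation at $v_{k+n}$ replaces it by $v_k$. Hence such a toric model exists for every $k\in\ZZ$, and its image contains $[v_k,v_{k+1}]$.

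These intervals form a locally finite cover of the component of $J$ that contains $v_1$. So the map is surjective and its inverse is continuous.
\end{proof}

\begin{theorem}\label{thm:homotopy}
The complex $\Delta$ is contractible if the pair is not positive. It is homotopy equivalent to $S^{n-3}$ if the pair is positive and not acyclic, and in this case $n\geq3$. It is contractible or homotopy equivalent to $S^{n-1}$ if the pair is acyclic.
\end{theorem}
\begin{proof}
Proposition \ref{prop:nerve}, applied to the set of all nonempty simplices, gives $\Delta\simeq\Omega_W$. By Lemma \ref{lem:sigma}(1), $\Omega_W$ contains $\Omega'\coloneqq\cB\setminus V_D$. If the pair is not positive, then $\Omega_W=\cB$, which is convex. If the boundary components are dependent, then the pair is acyclic and $\Delta\simeq S^{n-1}$ by Corollary \ref{cor:parallel}.

So assume that the pair is positive and $\dim W=n-2$. Apply Proposition \ref{prop:nerve} to $C=\{0\}$ and the supports of the points of $\Delta_0$. These supports form the poset of cells of $\Delta_0$. Thus $\Omega_0\coloneqq\Omega_{\{0\}}\simeq\Delta_0$.

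Choose a splitting $V=V_D\oplus W$. Then $\Omega_W$ is the union of the open sets $\Omega'$ and
\[
\Omega''=\{h+w\in\cB\mid h\in\Omega_0,\ w\in W\}.
\]
The following three maps are weak equivalences.
\begin{itemize}
\item The projection $\Omega'\to W\setminus0$. It has convex fibers, and over a compact set it has the section $w\mapsto sA+w$ for large $s$, because $A$ is big.
\item The projection $\Omega''\to\Omega_0$. It is a deformation retraction.
\item The inclusion $\Omega'\cap\Omega''\to\Omega_0\times(W\setminus0)$. Shrinking $w$ preserves $\Omega'\cap\Omega''$ and moves every compact subset of the target into it.
\end{itemize}
Hence $\Omega_W$ is weakly equivalent to the join $\Delta_0*S^{n-3}$, and Lemma \ref{lem:zero} applies. In the non-acyclic case $D^\perp\ne R$ by Lemma \ref{lem:DE}, so $n\ge3$.
\end{proof}

\subsection{Walls and the classification of toric models}\label{sec:walls}

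\begin{definition}\label{def:wall}
Let $\Lambda\subset D^\perp$ be a root lattice of type $\rD_4$. Suppose that its image in $D^\perp/R$ has rank one, and that $\Lambda$ is orthogonal to a nef class $H$ with $H\cdot D>0$. Then the hyperplane $\Lambda^\perp\subset W$ is called a \emph{wall}. A \emph{chamber} is a maximal set of points of $W$ that lie strictly on the same side of every wall.
\end{definition}

Chambers are convex cones. There are no walls if $\rank R\le2$. The image of $\Lambda$ is never zero, since $R$ has type $\rA$. For a positive pair the condition on $H$ is automatic: take the nef part of $D$.

\begin{lemma}\label{lem:RR}
Let $g:\Pic(Y)\to\Pic(Y')$ be an isometry with $g(K_Y)=K_{Y'}$. Suppose that $H$ and $g(H)$ are nef and $H\cdot D>0$. If $\xi$ is an effective class with $\xi^2+D\cdot\xi\ge0$, then $g(\xi)$ is effective.
\end{lemma}
\begin{proof}
We have $g(H)\cdot(K_{Y'}-g(\xi))=-H\cdot D-H\cdot\xi<0$, so $h^2(g(\xi))=0$. By Riemann--Roch, $\chi(g(\xi))\ge1$.
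\end{proof}

\begin{lemma}\label{lem:nocross}
Let $\{E_i\}$ be a toric model and $x=\sum a_id_i\hat E_i$, where all $a_i\ge0$ and at most one $a_i$ is zero. Then $r(x)$ lies on no wall.
\end{lemma}
\begin{proof}
Suppose that $x$ is orthogonal to a lattice $\Lambda$ as in Definition \ref{def:wall}. This condition is rational, so we may assume that the $a_i$ are integers. Write $x=\sum_{i,k}a_ie_{i,k}$, and put $\mathcal E=\{e_{i,k}\mid a_i>0\}$.

Let $\beta\in\Lambda$ be a root. The reflection $s_\beta$ fixes $K_Y$, $H$, and $x$. By Lemma \ref{lem:RR}, the classes $s_\beta(e_{i,k})$ are effective. The divisor $x$ has negative definite support, so it is the only effective divisor in its class. Since $x=\sum a_is_\beta(e_{i,k})$, the class $s_\beta(e)$ lies in the lattice spanned by $\mathcal E$ for each $e\in\mathcal E$. It has square $-1$ and degree $1$ on $D$, so it belongs to $\mathcal E$.

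If $s_\beta$ moves an element of $\mathcal E$, then $\beta$ is a difference of two elements of $\mathcal E$. Otherwise $\beta$ is orthogonal to $\mathcal E$, so
\[
\beta=\beta_0+\sum_kb_ke_{j,k},
\]
where $\beta_0$ comes from the toric surface and $j$ is the index with $a_j=0$. The sum is empty if there is no such index. As $\beta\in D^\perp$, the class $\beta_0$ meets all toric divisors trivially, except possibly $D_{w_j}$. The relation $\sum_u(\beta_0\cdot D_u)u=0$ then gives $\beta_0=0$ and $\sum b_k=0$.

In both cases $\beta$ is a difference of two of the classes $e_{i,k}$. A root system consisting of such differences has only components of type $\rA$. This contradicts $\Lambda\cong\rD_4$.
\end{proof}

Consequently, the divisors whose support is a given toric model all map into one chamber. We call it the \emph{chamber of the model}. A toric model and its mutation have the same chamber, because the divisors on their common facet also avoid the walls. For the chamber $C$ of a toric model, let $\Delta_C\subset\Delta$ be the union of the toric models with chamber $C$.

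\begin{proposition}\label{prop:chamber}
If there are no walls, then $\Delta_C=\Delta$. If there is a wall, then $\Delta_C$ is contractible. In either case $\Delta_C$ is connected for $n\ge2$.
\end{proposition}
\begin{proof}
The first assertion is Proposition \ref{prop:pure}.

Suppose that there is a wall. Then $0\notin C$, so $\Omega_C=\cB\cap r^{-1}(C)$ is convex. It is nonempty, since by Lemma \ref{lem:sigma} it contains $Q_\sigma$ for any toric model $\sigma$ with chamber $C$. Let $\cP$ be the set of nonempty simplices of $\Delta_C$. If $H\in\Omega_C$, then any toric model containing $\sigma(H)$ has chamber $C$, by Lemma \ref{lem:sigma}(1). So $\sigma(H)\in\cP$. If $x$ has support in $\cP$, then $r(x)$ lies weakly on the same side of each wall as $C$. So Proposition \ref{prop:nerve} applies, and $\Delta_C\simeq\Omega_C$ is contractible.

By Theorem \ref{thm:homotopy}, a complex $\Delta$ with $n\ge2$ is connected unless the pair is positive and not acyclic and $n=3$. In that case $D^\perp/R$ has rank one, and $D^\perp$ contains $\rD_4$ by Lemma \ref{lem:DE}. So there is a wall.
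\end{proof}

\begin{theorem}\label{thm:connected}
Two toric models are connected by mutations if and only if they have the same chamber. In that case they are connected by mutations that keep all their common curves.
\end{theorem}
\begin{proof}
We have seen that the condition is necessary. We prove the rest by induction on $n$. The case $n\le1$ follows from Corollary \ref{cor:parallel}.

Let $\sigma$ be a nonempty simplex. A lattice $\Lambda$ that defines a wall for $Y_\sigma$ pulls back to one that defines a wall for $Y$, and it is orthogonal to the tails of $\sigma$. So toric models in $\Delta_C$ that contain $\sigma$ give toric models of $Y_\sigma$ with the same chamber. By induction they are connected by mutations that keep $\sigma$. Finally, $\Delta_C$ is connected. So any two of its toric models are joined by a sequence of its toric models in which consecutive members share a curve.
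\end{proof}

\subsection{Cremona isometries and the cluster modular groupoid}\label{sec:cremona}

Let $\bs$ be a seed, and let $C_{\bs}$ be the chamber of $\sigma_{\bs}$. Each internal chain of $Y_{\bs}$ inherits the label of its index. An exceptional curve receives the label of its chain, or $(1,1)$ if its weight is $1$. So every toric model of $Y_{\bs}$ has a seed, which is well defined up to isomorphism.

\begin{definition}
Take toric blowups of $Y_{\bs}$ and $Y_{\bs'}$ on which all boundary components have negative square. An isometry between their Picard lattices is a \emph{Cremona isometry} if it matches the boundary components, the effective classes, and the labels of the internal chains. We identify it with its extensions to blowups at corresponding nodes, and we write $g:\Pic(Y_{\bs'})\to\Pic(Y_{\bs})$.
\end{definition}

Curves of negative square are the indecomposable effective classes of negative square. So a Cremona isometry matches internal curves, exceptional curves, and walls. It also matches toric models, which are the simplices with $n$ vertices. The condition on effective classes has a simple test.

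\begin{lemma}\label{lem:test}
Suppose that an isometry $g$ matches the boundary components and the internal curves. Suppose that $H$ and $g(H)$ are nef for some $H$ with $H\cdot D>0$. Then $g$ matches the effective classes.
\end{lemma}
\begin{proof}
Every other curve $\xi$ satisfies $\xi^2+D\cdot\xi\ge0$. Apply Lemma \ref{lem:RR} to $g$ and $g^{-1}$.
\end{proof}

In particular, the extension of a Cremona isometry to further blowups is again one.

\begin{lemma}\label{lem:bijection}
The Cremona isometries $g:\Pic(Y_{\bs'})\to\Pic(Y_{\bs})$ correspond bijectively to the toric models $\sigma$ of $Y_{\bs}$ equipped with an isomorphism from $\bs'$ to the seed of $\sigma$. The correspondence is given by $\sigma=g(\sigma_{\bs'})$.
\end{lemma}
\begin{proof}
A smooth complete fan is determined by its cycle of self-intersection numbers. So $g$ induces an isomorphism of seeds. This isomorphism determines $g$, because the Picard lattice is generated by the boundary components and the classes $e_{i,k}$.

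Conversely, an isomorphism of seeds matches suitable fans, and hence matches these generators isometrically. It sends the pullback of an ample class on one toric surface to such a pullback from the other. So Lemma \ref{lem:test} applies.
\end{proof}

Let $\bc:\bs\to\bs'$ be a composition of mutations and isomorphisms. Starting at $\sigma_{\bs}$ and using Lemma \ref{lem:mutation}, we obtain a toric model of $Y_{\bs}$ whose seed is identified with $\bs'$. Let $\bc^*$ be the corresponding Cremona isometry.

\begin{theorem}\label{thm:groupoid}
The map $\bc\mapsto\bc^*$ is a bijection from the cluster transformations $\bs\to\bs'$ to the Cremona isometries $\Pic(Y_{\bs'})\to\Pic(Y_{\bs})$ that carry $C_{\bs'}$ to $C_{\bs}$. It satisfies $(\bc'\circ\bc)^*=\bc^*\circ\bc'^*$. The sign of $\bc$ is positive if and only if $\bc^*$ preserves the orientation of the boundary cycle. The cluster complex of $\bs$ is $\Delta_{C_{\bs}}$, and the exchange graph is the graph of mutations among its toric models.
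\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduced} we may use the reduced exchange matrices. Let $\{E_i'\}$ be the toric model reached by $\bc$. By Lemma \ref{lem:mutation}, its functions $X_i'$ are obtained by applying the birational map of $\bc$ to the functions $X_i=t_iz^{w_i}$. They have the form $t_i'z'^{\,w_i'}$, where the $t_i'$ arise from the $t_i$ by an invertible monomial substitution. So the $t_i'$ are again algebraically independent.

We claim that the birational map and the indexed toric model determine each other. The model and the orientation determine the functions $X_i'$. The identification of the seed with $\bs'$ fixes the orientation. The values of the $X_i'$ at $z=1$ are the values of the birational map at the point $(t_i)$. This map is defined over $\QQ$, so these values determine it.

Conversely, the vectors $w_i'$ span. So by \eqref{eq:div}, the curves of the model are exactly the non-internal curves outside $D$ along which some $X_i'$ has a zero or a pole. Among them, $E_j'$ is the only one on which $X_j'$ is identically $-1$, by the independence of the $t_i'$. This proves the claim.

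So $\bc\mapsto\bc^*$ is well defined and injective, and the exchange graph is as stated. By Theorem \ref{thm:connected}, the models reached from $\sigma_{\bs}$ are exactly those with chamber $C_{\bs}$. With Lemma \ref{lem:bijection}, this identifies the image. Cremona isometries are simplicial, so they commute with mutations of toric models. This gives the composition rule. Mutations preserve the orientation, which gives the assertion about signs. The last sentence of Theorem \ref{thm:connected} says that $\Delta_{C_{\bs}}$ is obtained from its maximal simplices by gluing along mutations only. So it is the cluster complex.
\end{proof}

\begin{theorem}\label{thm:complex}
The cluster complex of $\bs$ is homotopy equivalent to $S^{n-1}$ if $\bs$ is of finite type. It is homotopy equivalent to $S^{n-3}$ if $Y_{\bs}$ is positive and has no walls, and $B(\bs)$ is not mutation equivalent to an acyclic matrix. Otherwise it is contractible.
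\end{theorem}
\begin{proof}
Combine Theorems \ref{thm:groupoid} and \ref{thm:homotopy} with Proposition \ref{prop:chamber}. If there are no walls, all toric models are connected by mutations. So the pair is acyclic exactly when $B(\bs)$ is mutation equivalent to an acyclic matrix.

It remains to recognize the case $S^{n-1}$. Each simplex with $n-1$ vertices lies in exactly two toric models. So a nonzero $(n-1)$-cycle modulo $2$ is a finite set of toric models closed under mutation. Such a set exists if and only if $\bs$ is of finite type.
\end{proof}

\subsection{Relations among mutations}\label{sec:relations}

Let $G$ be the exchange graph of $\bs$. For a simplex $\sigma$ of $\Delta_{C_{\bs}}$, let $G_\sigma\subset G$ be the subgraph of toric models that contain $\sigma$. By Theorem \ref{thm:connected}, it is the graph of toric models in one chamber of $Y_\sigma$.

If $n(Y_\sigma)=2$, then $G_\sigma$ is the exchange graph of a $2\times2$ matrix. It is a cycle of length $4$, $5$, $6$, or $8$ if $|b_{12}b_{21}|$ is $0$, $1$, $2$, or $3$, and a line otherwise \cite{FZ}. We call these cycles the \emph{polygons}. We call $\sigma$ \emph{special} if $n(Y_\sigma)=4$, and $Y_\sigma$ is positive, is not acyclic, and has no walls.

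\begin{lemma}\label{lem:special}
If $\sigma$ is special, then a toric model of $Y_\sigma$ has one curve of weight $1$ and another of weight $2$ or $3$.
\end{lemma}
\begin{proof}
We work on $Y_\sigma$. By Lemma \ref{lem:DE}, $D^\perp$ is a root lattice of type $\rD$ or $\rE$. Its rank is $\sum d_i-2\ge4$. The sublattice $R=\bigoplus\rA_{d_i-1}$ is primitive of corank two. So its simple roots extend to a base of $D^\perp$ \cite[VI.1.7, Proposition 24]{Bourbaki}. In other words, its diagram arises by deleting two nodes. Any subsystem $\rD_4$ with three simple roots in $R$ would define a wall.

Suppose that some $d_i\ge4$. Then the diagram of $R$ contains a path $\rA_3$. The two paths $\rA_3$ inside a diagram $\rA_4$ are conjugate under its Weyl group. So we can slide the path until its middle node is the branch node. Hence it lies in a subsystem $\rD_4$, and there is a wall.

Suppose that all $d_i\ge2$. Then the diagram of $R$ has four components. So the deleted nodes are the branch node and a node not adjacent to it. The three neighbors of the branch node lie in $R$, and again there is a wall.

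Thus all weights are at most $3$ and one of them is $1$. Their sum is at least $6$, so they are not all $1$.
\end{proof}

\begin{theorem}\label{thm:relations}
The group $\pi_1(G)$ is normally generated by the polygons together with one loop in $G_\sigma$ for each special simplex $\sigma$. For special $\sigma$, the quotient of $\pi_1(G_\sigma)$ by its polygons is infinite cyclic. If $B(\bs)$ is skew-symmetric, there are no special simplices, and $\pi_1(G)$ is normally generated by squares and pentagons.
\end{theorem}
\begin{proof}
We prove the first two assertions for each $G_\sigma$, by induction on $k=n(Y_\sigma)$. They are clear for $k\le2$.

Let $k\ge3$, and let $\Delta'$ be the link of $\sigma$ in $\Delta_{C_{\bs}}$. It is the complex of one chamber of $Y_\sigma$. The subgraphs $G_{\sigma\cup\{E\}}$, for the vertices $E$ of $\Delta'$, cover $G_\sigma$. Their nonempty intersections are connected, and the nerve of the cover is $\Delta'$. By van Kampen's theorem, the quotient of $\pi_1(G_\sigma)$ by the loops in these subgraphs is $\pi_1(\Delta')$.

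By Theorem \ref{thm:homotopy} and Proposition \ref{prop:chamber}, $\Delta'$ is simply connected unless $\sigma$ is special. So the induction goes through for non-special $\sigma$. If $\sigma$ is special, then $\Delta'\simeq S^1$. In this case the subgraphs have $k=3$. Their loops are generated by polygons, and every polygon of $G_\sigma$ lies in one of them. So the quotient by the polygons is $\ZZ$.

Suppose that $B(\bs)$ is skew-symmetric. Mutations preserve weights, so Lemmas \ref{lem:matrix}(2) and \ref{lem:special} exclude special simplices. The products $|b_{ij}b_{ji}|$ are the same for $B$ and $B^\circ$, and they are squares. So the polygons have length $4$ or $5$.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

In all examples $\ell_i=1$ and $m_i=d_i$, and the seed is the canonical seed of its matrix.

\begin{example}[The chamber changes the group]\label{ex:markov}
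The vectors $(1,0)$, $(0,1)$, $(-1,-1)$, each of weight $2$, give the Markov quiver. The boundary is a triangle of $(-1)$-curves. Contracting one of them and computing as in Lemma \ref{lem:DE}, we find $D^\perp\cong\rD_4$ and $R\cong3\rA_1$. So $W$ is a line, and its origin is a wall. The reflection in a root orthogonal to $R$ is a Cremona isometry, by Lemma \ref{lem:test} with $H=D$. It exchanges the two chambers. Hence $\Gamma_{\bs}^{\mathrm{op}}$ has index two in the group of Cremona isometries. This agrees with the two cluster structures found in \cite{Zh1}.
\end{example}

\begin{example}[The chamber changes the classification]\label{ex:inequivalent}
Take the weights $(5,1,1,1)$ and the vectors
\[
\bs:\ (-1,0),(-1,0),(0,1),(3,-1),\qquad \bs':\ (-1,0),(0,1),(0,1),(2,-1).
\]
The exchange matrices are
\[
\begin{pmatrix}0&0&-1&1\\0&0&-1&1\\5&1&0&-3\\-5&-1&3&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1&-1&1\\5&0&0&-2\\5&0&0&-2\\-5&2&2&0\end{pmatrix}.
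\]
After we add the ray of $(1,0)$, the boundaries have self-intersection numbers $(-3,-1,-3,-1)$ and $(-2,-2,-3,-1)$. Both contract to an irreducible nodal curve of square $3$. In both cases $D^\perp\cong\rE_6$ and $R\cong\rA_4$. All subsystems $\rA_4$ of $\rE_6$ are conjugate. So Lemma \ref{lem:test}, applied to the pullback of the nodal curve, gives a Cremona isometry between $Y_{\bs}$ and $Y_{\bs'}$.

In Bourbaki's numbering, we may take $R=\langle\alpha_1,\dots,\alpha_4\rangle$. Modulo $R$, the other positive roots are
\[
\alpha_5,\qquad 2\alpha_5+\alpha_6,\qquad\alpha_5+\alpha_6,\qquad\alpha_6 .
\]
With $R$ they generate subsystems of types $\rD_5$, $\rA_5$, $\rD_5$, and $\rA_4+\rA_1$. They define four lines in the plane $W$, in this cyclic order. The walls are the two lines of type $\rD_5$. So each chamber meets exactly one of the other two lines.

For $\bs$, the divisor $\sum e_{i,k}$ is orthogonal to the root $e_{1,1}-e_{2,1}$, so $C_{\bs}$ meets the line of type $\rA_5$. For $\bs'$, it is orthogonal to $e_{2,1}-e_{3,1}$, so $C_{\bs'}$ meets the line of type $\rA_4+\rA_1$. No Cremona isometry matches these chambers. By Theorem \ref{thm:groupoid}, the two matrices are not mutation equivalent, even up to sign.
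\end{example}

\begin{example}[An additional relation]\label{ex:loop}
The vectors $(1,0)$, $(0,1)$, $(-1,-1)$, $(-1,-1)$ with weights $(2,2,1,1)$ give
\[
B=\begin{pmatrix}0&2&-1&-1\\-2&0&1&1\\2&-2&0&0\\2&-2&0&0\end{pmatrix}.
\]
The boundary is again a triangle of $(-1)$-curves, so the pair is positive. The three cones of its tropicalization develop onto exactly one half-plane. So the set $J$ in the proof of Lemma \ref{lem:zero} is empty, and the pair is not acyclic. There are no walls, since $\rank R=2$. Thus the empty simplex is special. The cluster complex is homotopy equivalent to a circle, and the polygons do not generate the fundamental group of the exchange graph.
\end{example}

\end{document}
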